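# THE FRATTINI SUBGROUP FOR ACYLINDRICALLY HYPERBOLIC GROUPS OF ARBITRARY CARDINALITY

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that every acylindrically hyperbolic group, countable or not, has finite Frattini subgroup. More generally, for groups with a general type action on a hyperbolic space we replace countability by a condition on the limit set, and under this condition we construct doubly transitive actions.

## 1. INTRODUCTION

The *Frattini subgroup* $F(G)$ consists of the elements lying in every maximal subgroup of $G$, so that $F(G)=G$ if there are none. Kapovich [10] proved that $F(H)$ is finite for finitely generated subgroups $H$ of word-hyperbolic groups. This was extended to countable non-elementary convergence groups by Gelander and Glasner [5], and to countable acylindrically hyperbolic groups by Hull [8]. Hull and Osin [9] then showed that the latter groups have highly transitive actions with finite kernel. We remove countability from the theorems of Hull and of Hull and Osin.

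An acylindrically hyperbolic group $G$ has a largest finite normal subgroup $K(G)$. For a cardinal $1\le\lambda\le|\Omega|$, an action on $\Omega$ is *$\lambda$-transitive* if it is transitive on injective maps $\lambda\to\Omega$.

**Theorem A.** *Let $G$ be an acylindrically hyperbolic group of arbitrary cardinality $\kappa$. Then $F(G)\le K(G)$, and hence $F(G)$ is finite.*

*Moreover, $G$ has an action with kernel $K(G)$ on a set of cardinality $\kappa$ which is $\lambda$-transitive for every $\lambda\ge1$ with $\kappa^\lambda=\kappa$.*

The range of $\lambda$ is optimal, since an orbit of $G$ has at most $\kappa$ elements. For example, the Cremona group $\mathrm{Bir}(\mathbb P^2_{\mathbb C})$ is acylindrically hyperbolic [12] and has cardinality $2^{\aleph_0}$. So it has finite Frattini subgroup and an $\aleph_0$-transitive action with finite kernel.

An action on a hyperbolic space has *general type* if there are two loxodromic elements with disjoint pairs of fixed points at infinity. Goffer, Osin and Rybak [7] proved that if $G$ is countable and has such an action, then $F(G)$ has bounded orbits. The next statement contains both their theorem and the first part of Theorem A.

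**Theorem B.** *Let $G$ have a general type action on a hyperbolic space, with limit set $X$. Let $E$ be the kernel of the action on $X$, and put $\kappa=|G/E|$. Suppose that $X$ has no dense subset of cardinality less than $\kappa$. Then $G/E$ has $2^\kappa$ pairwise non-isomorphic faithful $2$-transitive actions. In particular $F(G)\le E$, and $F(G)$ has bounded orbits.*

The hypothesis on $X$ is automatic when $G$ is countable, and also when the action is acylindrical (Lemma 2.5). We do not treat the case where it fails, such as that of uncountable automorphism groups of a countable tree.

For countable groups, multiply transitive actions were constructed in [4, 6, 9] in situations where the boundary action is topologically free. Theorem B makes no such assumption, and in this generality $2$ cannot be replaced by $3$. Indeed, let $T$ be the $(3,4)$-biregular tree, and let $G\le \mathrm{Aut}(T)$ be a countable edge-transitive group containing a nontrivial element that fixes a half-tree pointwise. By Le Boudec and Matte Bon [11] (see also [15]), any faithful $3$-transitive action of $G$ is its action on an orbit in $\partial T$. But every such orbit is dense, so it contains triples whose centres have different degrees.

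The conclusion about $F(G)$ also holds beyond hyperbolic spaces. Call an action on a topological space $X$ *extremely proximal* if for all nonempty open $P,Q\subseteq X$ some group element maps $X-Q$ into $P$.

**Theorem C.** *Let $\Gamma$ act faithfully and extremely proximally by homeomorphisms on an infinite Hausdorff space containing $|\Gamma|$ pairwise disjoint nonempty open sets. Then $\Gamma$ has a maximal subgroup with trivial core. In particular $F(\Gamma)=1$.*

For countable groups, compare the ping-pong criterion in [5]. Theorem B also applies to amalgamated products.

**Corollary D.** *Let $G=A*_CB$ with $A\ne C\ne B$. If $|C|\le[G:C]$, then $F(G)\le C$.*

*Proof.* If $C$ has index two in both factors, then $G/C$ is infinite dihedral and has trivial Frattini subgroup. Otherwise the action on the Bass–Serre tree $T$ has general type, its limit set is $\partial T$, and $E\le C$. If $D\subseteq\partial T$ is dense, the rays from a base vertex to the points of $D$ cover $T$. Hence $|D|\ge[G:C]=|G|$, and Theorem B applies. □

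Allenby [2] obtained this inclusion for countable $C$, using a more general criterion that may overlap with Corollary D.

We use several known devices. Ping-pong subgroups that map onto every proper quotient come from Margulis and Soifer [13] and from [5]. Forcing transitivity by adjoining elements $b_i^{-1}ta_i$ is the method of [6, 9] and of earlier work cited there. The arguments of [7, 10] multiply the generators by suitable elements of a fixed countable subgroup, which leaves too few choices when $G$ is uncountable. Instead, we recover an element $x$ from a pair $t,\,utx$, where $u$ is fixed and $t$ ranges over the whole group. A reserve of $\kappa$ open sets, of which each step uses only finitely many, carries the proof of Theorem B through limit ordinals.

## 2. PRELIMINARY FACTS ABOUT HYPERBOLIC SPACES

In this section $G$ has a general type action on a geodesic hyperbolic space $(S,d)$, which need not be proper. We write $X$ for the limit set, $E$ for the kernel of the action on $X$, and $\Gamma=G/E$.

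Fix $o\in S$. Put $|g|=d(o,go)$ and $\tau(g)=\lim|g^n|/n$, and let $(a|b)$ be the Gromov product at $o$, extended to $S\cup\partial S$. We choose $\delta>0$ so that the following standard inequalities hold for all $a,b,c\in S\cup\partial S$ and $g\in G$:

$$(a|c)\ge\min\{(a|b),(b|c)\}-\delta, \tag{1}$$
$$\big|(ga|go)+(a|g^{-1}o)-|g|\big|\le\delta, \tag{2}$$
$$(ga|gb)\le(a|b)+|g|, \tag{3}$$
$$\tau(g)\ge|g^2|-|g|-2\delta. \tag{4}$$

For (1)–(3) see [3, Chapter 3]. Inequality (4) is Delzant's lemma [10, Lemma 2.3] applied to the points $g^no$.

The boundary is metrizable, and $a_n\to\xi\in\partial S$ if and only if $(a_n|\xi)\to\infty$. The space $X$ is infinite and has no isolated points. The pairs of fixed points of loxodromic elements are dense in $X\times X$ [3, Proposition 7.4.7]. By north–south dynamics [3, Theorem 6.1.10], the action on $X$ is therefore extremely proximal.

**Lemma 2.1.**

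(a) *Let $\xi_1\neq\xi_2$ be points of $X$ and let $|g_n|\to\infty$. After passing to a subsequence, $(g_n\xi_i|g_no)\to\infty$ for some $i$. Thus if one of $g_n\xi_i$ and $g_no$ converges to a point of $X$, so does the other, to the same point.*

(b) *The function $|g|$ is bounded on the pointwise stabilizer of any three distinct points of $X$. In particular $E$ has bounded orbits.*

*Proof.* By (1), $\min_i(\xi_i|g_n^{-1}o)\le(\xi_1|\xi_2)+\delta$. Now (2) and (1) give (a).

For (b), let $C$ bound the pairwise products of the three points. By (1), two of them, say $\xi$ and $\eta$, have product at most $C+\delta$ with $g^{-1}o$. If $g$ fixes both, then (2) and (1) give $C\ge(\xi|\eta)\ge|g|-C-3\delta$. □

Since $E$ is normal and has bounded orbits, $\tau$ descends to a conjugation-invariant function on $\Gamma$. Call $g\in\Gamma$ *long* if $\tau(g)>4\delta$. A nonempty open set $P\subseteq P'$ is *deep* in the open set $P'\subseteq X$ if every $g\in\Gamma$ with $gP'\subseteq P$ is long. This relation is $\Gamma$-invariant.

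**Lemma 2.2.** *Every nonempty open set $P'\subseteq X$ has a deep subset.*

*Proof.* Choose distinct $p,p'\in P'$ and a decreasing base of open neighbourhoods $P_n\subseteq P'$ of $p$. Suppose that there are $g_n\in G$ with $g_nP'\subseteq P_n$ and $\tau(g_n)\le4\delta$. Both $g_np$ and $g_np'$ tend to $p$, so $|g_n|\to\infty$ by (3). By Lemma 2.1(a) we may assume $g_no\to p$.

Then $(p'|g_no)$ is bounded, so $(g_n^{-1}p'|g_n^{-1}o)\to\infty$ by (2). For large $n$ we have $p'\notin P_n$, whence $g_n^{-1}p'\notin P'$. Thus $(g_n^{-1}p'|p)$ is bounded. Two applications of (1) show that $(g_n^{-1}o|p)$ and then $(g_n^{-1}o|g_no)$ are bounded. Hence
$$|g_n^2|-|g_n|=|g_n|-2(g_n^{-1}o|g_no)\to\infty,$$
contrary to (4). □

For $H\le\Gamma$, a nonempty open set $W\subseteq X$ is *$H$-wandering* if $hW\cap W=\emptyset$ for all $h\in H-\{1\}$. We write $\tilde H$ for the preimage of $H$ in $G$.

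**Lemma 2.3.** *Suppose that all nontrivial elements of $H\le\Gamma$ are long and that an $H$-wandering set $W$ exists. Then every nonempty open set $U\subseteq X$ contains an $H$-wandering set.*

*Proof.* Suppose first that $U$ contains a limit point of $\tilde Ho$. Lemma 2.1(a), applied to two points of $W$, gives $h\in H$ with $U\cap hW\ne\emptyset$. This intersection is wandering.

Otherwise fix $\xi\in U$. There is $K$ with $(\xi|z)\le K$ for all $z\in\tilde Ho$. Let $U'\subseteq U$ be an open neighbourhood of $\xi$ on which $(\,\cdot\,|\xi)>K+2\delta$. Suppose that $\eta,h\eta\in U'$ with $h\in\tilde H$. It suffices to prove $\tau(h)\le4\delta$.

Choose $a\in S$ so close to $\eta$ that $(a|\xi)$ and $(ha|\xi)$ both exceed $K+\delta$. For $z\in\tilde Ho$, inequality (1) shows that $(a|z)$ and $(ha|z)$ are both within $\delta$ of $(\xi|z)$. Take $z=h^no$, and put $\varphi(n)=d(a,h^no)$ and $c=\varphi(0)-\varphi(-1)$. The inequality $|(a|z)-(ha|z)|\le2\delta$ becomes
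$$|\varphi(n)-\varphi(n-1)-c|\le4\delta\qquad(n\in\mathbb Z).$$
Now $\varphi(n)/|n|\to\tau(h)$ both as $n\to+\infty$ and as $n\to-\infty$. Therefore $\tau(h)\le c+4\delta$ and $\tau(h)\le-c+4\delta$, which gives $\tau(h)\le4\delta$. □

**Lemma 2.4.** *Let $\kappa$ be infinite, and suppose that $X$ has no dense subset of cardinality less than $\kappa$. Then every nonempty open $U\subseteq X$ contains $\kappa$ pairwise disjoint nonempty open sets.*

*Proof.* Metrize $X$ and let $Y_n$ be a maximal $1/n$-separated subset. The union of the $Y_n$ is dense, and $|Y_n|\ge2$ for large $n$. Choose pairwise disjoint nonempty open sets $U_1,U_2,\ldots\subseteq U$. The open balls of radius $1/(2n)$ about the points of $Y_n$ are disjoint, and some element of $\Gamma$ moves all but one of them into $U_n$. Altogether this gives at least $\kappa$ disjoint open sets. □

The action on $S$ is *acylindrical* if for every $\varepsilon>0$ there are $R,N$ such that, whenever $d(x,y)\ge R$, at most $N$ elements move both $x$ and $y$ by at most $\varepsilon$. A group is *acylindrically hyperbolic* if it has an acylindrical action of general type [14].

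**Lemma 2.5.** *Suppose that the action on $S$ is acylindrical.*

(a) *For $\xi\in X$ and $C\ge0$ there is an open neighbourhood $U$ of $\xi$ such that only finitely many $g\in G$ satisfy $|g|\le C$ and $gU\cap U\ne\emptyset$.*

(b) *We have $E=K(G)$, and every dense subset of $X$ has cardinality at least $|G|$.*

(c) *Every subgroup $L\le\Gamma$ with $|L|<|G|$ has a wandering set.*

*Proof.* (a) Take $R$ corresponding to $\varepsilon=3C+6\delta$. On a geodesic from $o$ to a point close to $\xi$, choose $y$ with $d(o,y)=R$ and $(y|\xi)\ge R-\delta$. Choose $U$ so that $(\,\cdot\,|\xi)>R$ on $U$.

Let $|g|\le C$ and $\eta,g\eta\in U$. Then $(y|\eta)$ and $(y|g\eta)$ are at least $R-2\delta$. By (3) and (1), $(y|gy)\ge R-C-3\delta$. Hence $d(y,gy)\le\varepsilon$. Since also $d(o,go)\le\varepsilon$, there are finitely many such $g$.

(b) The group $E$ is finite by (a) and Lemma 2.1(b). A finite normal subgroup moves the points of $Go$ by uniformly bounded distances, so it lies in $E$.

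Let $D\subseteq X$ be dense. Given $C$, take $U$ as in (a) for the constant $2C$. Assign to each $g$ with $|g|\le C$ a point of $D\cap gU$. This map is finite-to-one. As $D$ is infinite and $C$ is arbitrary, $|G|\le|D|$.

(c) We first recall why no $g\in\Gamma-\{1\}$ fixes a nonempty open set pointwise (cf. [1]). Choose infinitely many disjoint nonempty open sets missing three given points. By extreme proximality, such a $g$ would have a conjugate supported in each of these sets. These conjugates are distinct and fix the three points, contrary to (a) and Lemma 2.1(b).

Take $\xi_1\ne\xi_2$ in $X$. If every point of $X$ were a limit point of $\tilde Lo$, then $L\xi_1\cup L\xi_2$ would be dense by Lemma 2.1(a). This contradicts (b). So there are $\xi\in X$ and $K$ with $(\xi|lo)\le K$ for all $l\in\tilde L$. By (1), $(\eta|lo)\le K+\delta$ for all $l\in\tilde L$ and all $\eta$ in some open neighbourhood $U$ of $\xi$.

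If $l\in\tilde L$ and $\eta,l\eta\in U$, then $|l|\le2K+3\delta$ by (2). Using (a), shrink $U$ so that $lU$ meets $U$ for only finitely many $l\in L$. Each nontrivial such $l$ moves a point in every nonempty open set. After finitely many further shrinkings we obtain a wandering set. □

## 3. PING-PONG

Here $\Gamma$ acts faithfully and extremely proximally on an infinite Hausdorff space $X$. It follows that $\Gamma$ is infinite and $X$ has no isolated points. Thus any two nonempty open sets contain disjoint nonempty open subsets.

Say that $y\in\Gamma$ has *type* $(P,Q)$ if $y(X-Q)\subseteq P$. Then $y^{-1}$ has type $(Q,P)$, and $gyg'$ has type $(gP,g'^{-1}Q)$. We write $\langle\langle n\rangle\rangle$ for the normal closure of $n$.

**Lemma 3.1.** *Let $n,x\in\Gamma$ with $n\ne1$, and let $P,Q$ be nonempty open sets. Then the coset $\langle\langle n\rangle\rangle x$ contains an element of type $(P,Q)$.*

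*Proof.* Replacing $Q$ by $xQ$, we may assume $x=1$. After shrinking, we may assume $P\cap Q=\emptyset$. Choose a nonempty open $U$ with $nU\cap U=\emptyset$, and $g$ of type $(U,Q)$. Then $n_Q=g^{-1}ng$ has type $(Q,Q)$. Likewise some conjugate $n_P$ of $n$ has type $(P,P)$. The product $n_Pn_Q$ has type $(P,Q)$. □

For $H\le\Gamma$, a family $(U_i)$ of nonempty open sets is *$H$-free* if $hU_i\cap U_j\ne\emptyset$ with $h\in H$ implies $h=1$ and $i=j$. The next lemma is a form of Klein's combination theorem.

**Lemma 3.2.** *Suppose that the sets $P'_i,Q'_i$ $(i\in I)$ and $O_j$ $(j\in J)$ together form an $H$-free family. Let $y_i$ have type $(P_i,Q_i)$, where $P_i\subseteq P_i'$ and $Q_i\subseteq Q_i'$. Put $H'=\langle H,\ y_i\ (i\in I)\rangle$.*

(a) *The family $(O_j)_{j\in J}$ is $H'$-free.*

(b) *In the setting of Section 2, suppose that each $P_i$ is deep in $P'_i$ and each $Q_i$ is deep in $Q'_i$. If all nontrivial elements of $H$ are long, the same holds for $H'$.*

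*Proof.* For the letters $y_i^{\pm1}$ put $D(y_i)=P_i$ and $D(y_i^{-1})=Q_i$. Define $D'$ similarly with the primed sets. Each letter $s$ maps $X-D'(s^{-1})$ into $D(s)$.

An element of $H'-H$ can be written as
$$w=h_0s_1h_1\cdots s_kh_k,\qquad k\ge1,$$
where $h_m\in H$, the $s_m$ are letters, and we never have both $h_m=1$ and $s_{m+1}=s_m^{-1}$. By freeness, $h_mD'(s_{m+1})$ misses $D'(s_m^{-1})$. Reading $w$ from right to left, we see that for $Y\subseteq X$,
$$h_kY\cap D'(s_k^{-1})=\emptyset\quad\Longrightarrow\quad wY\subseteq h_0D(s_1).$$
Taking $Y=O_j$ proves (a).

For (b), an element not conjugate into $H$ is conjugate to such a word with $h_0=1$ in which we do not have both $h_k=1$ and $s_1=s_k^{-1}$. Taking $Y=D'(s_1)$ gives $wD'(s_1)\subseteq D(s_1)$, so $w$ is long. □

## 4. PROOFS OF THE THEOREMS

*Proof of Theorem C.* Choose $u\ne1$ and a nonempty open $V$ with $uV\cap V=\emptyset$. By extreme proximality, $V$ contains $|\Gamma|$ pairwise disjoint nonempty open sets. Set aside one of them, $O$. Assign six others $U_1,\dots,U_6$ to each pair $(n,x)\in(\Gamma-\{1\})\times\Gamma$, using no set twice.

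For a given pair, choose disjoint nonempty open sets $Q\subseteq xU_3$ and $R\subseteq U_4$. Take $g$ of type $(U_1,Q)$, so that $gR\subseteq U_1$. Take $w$ of type $(U_2,gR)$, and $z\in\langle\langle n\rangle\rangle x$ of type $(U_5,U_6)$. The four elements
$$ugx,\qquad w,\qquad uwg,\qquad z$$
have respective types
$$(uU_1,U_3),\qquad(U_2,U_1),\qquad(uU_2,U_4),\qquad(U_5,U_6).$$

Let $H$ be generated by these elements for all pairs $(n,x)$. All the sets listed, together with $O$ and $uO$, are pairwise disjoint. By Lemma 3.2(a) for the trivial subgroup, $(O,uO)$ is $H$-free. Thus $u\notin H$. On the other hand, $\langle H,u\rangle$ contains each $g$ and then each $x$, so it equals $\Gamma$.

By Zorn's lemma there is $M\ge H$ maximal among subgroups not containing $u$. This $M$ is a maximal subgroup of $\Gamma$. The elements $z$ ensure that $NM=\Gamma$ for every nontrivial normal subgroup $N$. Hence $M$ has trivial core. □

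*Proof of Theorem B.* We work in $\Gamma=G/E$. Choose $u\ne1$ and a nonempty open $V\subseteq X$ with $uV\cap V=\emptyset$.

Let $I$ be the disjoint union of $I_1=(\Gamma-\{1\})\times\Gamma$ and a set $I_2$ of cardinality $\kappa$. By Lemma 2.4 there are pairwise disjoint nonempty open subsets $O_\beta$ $(\beta<\kappa)$ and $P_i',Q_i'$ $(i\in I)$ of $V$. Choose deep subsets $P_i\subseteq P'_i$ and $Q_i\subseteq Q'_i$, and elements $t_i$ of type $(P_i,Q_i)$. When $i=(n,x)\in I_1$, take $t_i\in\langle\langle n\rangle\rangle x$.

Fix $\Sigma\subseteq I_2$ and put
$$H_0=\langle\, ut_i\ (i\in\Sigma),\ \ t_i\ (i\in I-\Sigma)\,\rangle,\qquad J_0=\kappa.$$
We construct increasing subgroups $H_\alpha$ and decreasing sets $J_\alpha\subseteq\kappa$, for $\alpha<\kappa$, such that:

(i) every nontrivial element of $H_\alpha$ is long;

(ii) the family $(O_\beta,uO_\beta)_{\beta\in J_\alpha}$ is $H_\alpha$-free.

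Both conditions hold for $\alpha=0$ by Lemma 3.2. At limit ordinals we take the union of the subgroups and the intersection of the index sets, which preserves (i) and (ii). Each successor step will remove at most three indices, so $|J_\alpha|=\kappa$ for every $\alpha<\kappa$. By Lemma 2.3, every nonempty open set then contains an $H_\alpha$-wandering set.

For $H\le\Gamma$, let $[H]$ be the set of $x\in\Gamma$ such that every nonempty open set contains a nonempty open subset on which $x$ agrees with an element of $H$. This is a subgroup containing $H$, and it increases with $H$. By (ii), $u$ agrees with no element of $H_\alpha$ at any point of $O_\beta$, for $\beta\in J_\alpha$. Therefore
$$u\notin[H_\alpha]. \tag{5}$$

Enumerate $\Gamma=\{x_\alpha:\alpha<\kappa\}$. For the successor step write $H=H_\alpha$ and $x=x_\alpha$. If $x\in[H]$, we change nothing. Suppose that $x\notin[H]$.

**Claim.** There is a nonempty open set $Q'$ such that $(Q',x^{-1}Q')$ is $H$-free.

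Since $x^{-1}\notin[H]$, there is a nonempty open $U$ such that $x^{-1}$ agrees with no element of $H$ on any nonempty open subset of $U$. Shrink $U$ so that both $U$ and $x^{-1}U$ are $H$-wandering. If no $hU$ with $h\in H$ meets $x^{-1}U$, take $Q'=U$.

Otherwise fix $h\in H$ with $U_1=U\cap h^{-1}x^{-1}U\ne\emptyset$. Some $\xi\in U_1$ satisfies $h\xi\ne x^{-1}\xi$. Choose an open neighbourhood $Q'\subseteq U_1$ of $\xi$ with $hQ'\cap x^{-1}Q'=\emptyset$. For $h'\in H-\{h\}$ we have $h'Q'\subseteq h'h^{-1}x^{-1}U$, and this set misses $x^{-1}U$. The Claim follows.

The open sets $H(O_\beta\cup uO_\beta)$, $\beta\in J_\alpha$, are pairwise disjoint. If $Q'$ meets one of them, shrink $Q'$ to lie inside it. Do the same for $x^{-1}Q'$. Now at most two of these sets meet $Q'\cup x^{-1}Q'$. Obtain $J_{\alpha+1}$ by removing their indices and one further index $\gamma$. Then the family
$$O_\gamma,\quad uO_\gamma,\quad Q',\quad x^{-1}Q',\quad (O_\beta,uO_\beta)_{\beta\in J_{\alpha+1}}$$
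is $H$-free.

Choose $P$ deep in $O_\gamma$, choose $Q$ deep in $Q'$, and take $t$ of type $(P,Q)$. The element $utx$ has type $(uP,x^{-1}Q)$. By Lemma 3.2,
$$H_{\alpha+1}=\langle H,\ t,\ utx\rangle$$
satisfies (i) and (ii). Moreover, $x\in H_{\alpha+1}u^{-1}H_{\alpha+1}$.

Put $M_\Sigma=\bigcup_{\alpha<\kappa}[H_\alpha]$. This is a subgroup, and it omits $u$ by (5). If $x_\alpha\notin M_\Sigma$, then step $\alpha$ gives $x_\alpha\in M_\Sigma u^{-1}M_\Sigma$. Thus $M_\Sigma$ has exactly two double cosets, and $\Gamma$ acts $2$-transitively on $\Gamma/M_\Sigma$. The elements $t_i$ with $i\in I_1$ ensure that every nontrivial normal subgroup acts transitively. So the action is faithful.

If $i\in\Sigma-\Sigma'$, then $ut_i\in M_\Sigma$ and $t_i\in M_{\Sigma'}$. Since neither subgroup contains $u$, they are different. We obtain $2^\kappa$ subgroups, each with at most $\kappa$ conjugates, and hence $2^\kappa$ non-isomorphic actions.

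Finally, the preimage of $M_\Sigma$ in $G$ is a maximal subgroup with core $E$. Hence $F(G)\le E$, and $F(G)$ has bounded orbits by Lemma 2.1(b). □

*Proof of Theorem A.* Fix an acylindrical action of general type. By Lemma 2.5(b) and Theorem B, we have $F(G)\le E=K(G)$.

It remains to construct the required action. If $\kappa=\aleph_0$, only finite $\lambda$ occur, and [9, Theorem 1.2] provides a highly transitive action with finite kernel. The kernel equals $K(G)$, because the orbits of $K(G)$ are finite blocks.

Suppose that $\kappa$ is uncountable, and work in $\Gamma=G/K(G)$. Consider all triples
$$\big(n,\ (a_i)_{i<\lambda},\ (b_i)_{i<\lambda}\big),\qquad n\in\Gamma-\{1\},\quad a_i,b_i\in\Gamma,\quad\kappa^\lambda=\kappa.$$
By König's theorem each such $\lambda$ is less than $\mathrm{cf}\,\kappa$. There are $\kappa$ triples; enumerate them by $\alpha<\kappa$.

We construct elements $g_\alpha$ and increasing subgroups $H_\alpha$, starting with $H_0=1$ and taking unions at limits. Each step adds fewer than $\mathrm{cf}\,\kappa$ generators. Hence $|H_\alpha|<\kappa$ for $\alpha<\kappa$, whether $\kappa$ is regular or singular.

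At step $\alpha$ choose $g_\alpha\notin\langle H_\alpha,\ g_\beta\ (\beta<\alpha)\rangle$. If the $\alpha$-th triple has a repetition among the cosets $a_iH_\alpha$ or among the cosets $b_iH_\alpha$, put $H_{\alpha+1}=H_\alpha$. Otherwise let
$$L=\langle H_\alpha,\ \ g_\beta\ (\beta\le\alpha),\ \ a_i,b_i\ (i<\lambda)\rangle.$$
Since $|L|<\kappa$, Lemma 2.5(c) gives an $L$-wandering set. Choose pairwise disjoint nonempty open subsets $P,Q,O$ of it, and take $t\in\langle\langle n\rangle\rangle$ of type $(P,Q)$. Put
$$H_{\alpha+1}=\langle H_\alpha,\ b_i^{-1}ta_i\ (i<\lambda)\rangle.$$

Let $T\ni1$ be a set of representatives for the right cosets of $H_\alpha$ in $L$. The family $(P,Q,O)$ is $L$-free and the cosets above have no repetitions. Therefore the sets
$$b_i^{-1}P,\quad a_i^{-1}Q\quad(i<\lambda),\qquad lO\quad(l\in T)$$
form an $H_\alpha$-free family. The element $b_i^{-1}ta_i$ has type $(b_i^{-1}P,a_i^{-1}Q)$. By Lemma 3.2(a), the family $(lO)_{l\in T}$ is $H_{\alpha+1}$-free. Hence $H_{\alpha+1}\cap T=\{1\}$, and so
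$$H_{\alpha+1}\cap L=H_\alpha. \tag{6}$$

Let $H=\bigcup_{\alpha<\kappa}H_\alpha$. For $\beta<\alpha$ the element $g_\beta^{-1}g_\alpha$ is not in $H_\alpha$, and by (6) it enters no later subgroup. Thus $[\Gamma:H]=\kappa$.

Finally, let $\kappa^\lambda=\kappa$, and let $(a_iH)_{i<\lambda}$ and $(b_iH)_{i<\lambda}$ be injective families of cosets. The corresponding families are injective modulo every $H_\alpha$. For each $n\ne1$ the construction therefore supplies $t\in\langle\langle n\rangle\rangle$ with $ta_iH=b_iH$ for all $i$. So every nontrivial normal subgroup of $\Gamma$ acts $\lambda$-transitively on $\Gamma/H$. In particular the action of $\Gamma$ is faithful and $\lambda$-transitive, as required. □
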